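\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true,citecolor=red]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\NN}{\mathbb{N}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\calE}{\mathcal{E}}
\newcommand*{\calF}{\mathcal{F}}
\newcommand*{\calN}{\mathcal{N}}
\DeclareMathOperator{\EE}{\mathbb{E}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\title{A characterization of $p$-log-Sobolev inequalities for birth-death processes}
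\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize the birth-death processes that satisfy the $p$-log-Sobolev inequality, which settles a problem left open by Polaczyk.
For $p\in(0,1)$ and arbitrary rates, the optimal constant is comparable to a closed expression built from tails of the stationary measure and weighted geometric means of resistances.
We deduce this from an explicit two-sided estimate that holds for all $p\in(0,2]$ with universal constants.
As an application we find all sets of exponents $p\in(0,1]$ for which a measure on $\NN$ can satisfy the inequality.
We also show that for $p<1$ the capacitary criterion does not extend to trees, and that a defect cannot be removed with the Poincar\'e inequality.
\end{abstract}
\maketitle
\tableofcontents

\section{Preliminaries}
\subsection{Background}
The $p$-log-Sobolev inequalities go back to Gross~\cite{Gross} and Bakry~\cite{Bakry}.
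They form a scale containing the Poincar\'e inequality ($p=0$), the modified log-Sobolev inequality ($p=1$) and the log-Sobolev inequality ($p=2$).
Mossel, Oleszkiewicz and Sen~\cite{MOS} related the range $p\le1$ to reverse hypercontractivity.
They proved that the inequalities get stronger as $p\in[0,2]$ grows, and that they are all equivalent for $p\in(1,2]$.
They asked whether such an equivalence holds on some subinterval of $(0,1]$, and Polaczyk~\cite{Pol} showed that it does not.

In dimension one, a functional inequality can often be characterized by an explicit condition.
The model is the weighted Hardy inequality, treated by Tomaselli~\cite{Tom} and Muckenhoupt~\cite{Muck}.
Bobkov and G\"otze~\cite{BG} obtained such a condition for the log-Sobolev inequality on $\RR$, and Miclo~\cite{Miclo} for the Poincar\'e and log-Sobolev inequalities on $\ZZ$.
Barthe and Roberto~\cite{BR08} extended the method to modified inequalities on $\RR$.
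For birth-death processes and $p=1$, a sufficient condition of curvature type is due to Caputo, Dai Pra and Posta~\cite{CDP}.
The work closest to ours is~\cite{Pol}.
Its counterexamples rest on one sufficient and one necessary condition, valid for $p\in(0,1]$ and unit birth rates.

In this note we give a condition that is both necessary and sufficient.
It is quantitative, and it applies to all rates and all $p\in(0,2]$.
Our main interest is the range $p<1$, where the condition takes a closed form.

\subsection{General setup}
Let $\Omega\subset\ZZ$ be a finite or infinite interval with at least two points, and let $\mu$ be a fully supported probability measure on $\Omega$.
We write $\mu_k=\mu(\{k\})$, $M_k=\mu([k,\infty))$, $\EE$ for the integral with respect to $\mu$, and $\Ent(f)=\EE f\log (f/\EE f)$.
Each edge $\{k-1,k\}\subset\Omega$ carries a resistance $r_k\in(0,\infty)$, and we put
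\[
 \calE(f,g)=\sum_k \frac{(f(k)-f(k-1))(g(k)-g(k-1))}{r_k},
 \qquad r(a,b]=\sum_{a<k\le b}r_k .
\]
This is the Dirichlet form of the $\mu$-reversible birth-death process that jumps from $k-1$ to $k$ at rate $1/(r_k\mu_{k-1})$.
We speak of \emph{unit birth rates} if $\Omega=\NN=\{0,1,\ldots\}$ and $r_k=1/\mu_{k-1}$.
By~\cite{Miclo}, on $\NN$ the Poincar\'e inequality $\Var(f)\le C\calE(f,f)$ holds with some $C<\infty$ if and only if $\sup_n M_n\,r(0,n]<\infty$.

For $p\in(0,2]\setminus\{1\}$ and $p'=p/(p-1)$, let $H_p(x)=pp'(x^{1/p}-1)(x^{1/p'}-1)$, and let $H_1(x)=(x-1)\log x$.
Then $H_p\ge0$ and $aH_p(b/a)=bH_p(a/b)$.
For $f\colon\Omega\to(0,\infty)$ set
\[
 \calE_p(f)=\sum_k\frac{f(k-1)}{r_k}H_p\Bigl(\frac{f(k)}{f(k-1)}\Bigr).
\]
This equals $pp'\calE(f^{1/p},f^{1/p'})$ if $p\ne1$ and $\calE(f,\log f)$ if $p=1$.
Let $C_p\in(0,\infty]$ be the least constant such that
\begin{equation}\label{eq:pLS}
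 \Ent(f)\le\frac{C_p}{4}\calE_p(f)
\end{equation}
for all positive integrable $f$.
The \emph{$p$-log-Sobolev inequality} holds if $C_p<\infty$.
The normalization is that of~\cite{MOS,Pol}.
Our lower bounds on $C_p$ use only functions with finitely many jumps, so the results are the same for any smaller domain containing these functions.
By~\cite[Theorem~2.1]{MOS}, $\calE_p(f)$ is non-increasing in $p$, whence $C_p$ is non-decreasing.

We recall the two theorems of~\cite{Pol}. Both concern unit birth rates.

\begin{theorem}[{\cite[Theorem~2.2]{Pol}}]\label{T:Pol1}
For each $p\in(0,1)$ there is a measure on $\NN$ with $C_p=\infty$ and $C_q<\infty$ for all $q\in(0,p)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2.3]{Pol}}]\label{T:Pol2}
Let $p\in(0,1]$. The Poincar\'e inequality together with
\begin{equation}\label{eq:Pol-suff}
 \sup_{n\ge1}\frac{\log(2/M_n)}{H_p(M_{n-1}/M_n)}<\infty
\end{equation}
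implies $C_p<\infty$. On the other hand, $C_p=\infty$ if some sequence $\tau_0<\tau_1<\ldots$ satisfies
\begin{equation}\label{eq:Pol-nec}
 \lim_{l\to\infty}\frac{M_{\tau_{l-1}}}{M_{\tau_l-1}}\cdot\frac{\log(2/M_{\tau_l})}{H_p(M_{\tau_{l-1}}/M_{\tau_l})}=\infty .
\end{equation}
\end{theorem}

The following problem was left open in~\cite[Remark~2.5]{Pol}.

\begin{problem}\label{Pr}
Characterize the $p$-log-Sobolev inequality on $\NN$ for $p\in(0,1]$.
\end{problem}

\section{Main results}
For the first two theorems we translate $\Omega$ so that $0$ is a median of $\mu$.
We put $\ell_n=\log(1/M_n)$ for $n\ge1$ and $\ell_n=\log(1/\mu((-\infty,n]))$ for $n\le-1$. Thus $\ell_n\ge\log2$.
Each quantity $X^+$ below is a supremum over $n\in\Omega$, $n\ge1$, with $\sup\emptyset=0$.
We write $X^-$ for the same quantity computed for the process reflected about $0$, and we set $X=\max\{X^+,X^-\}$.

For $p\in(0,1)$ and $1\le i\le j$ let
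\[
 \omega_{j,i}=\frac{p(1-p)^{i-1}}{1-(1-p)^j},\qquad\text{so that}\quad\sum_{i=1}^j\omega_{j,i}=1,
\]
and define
\begin{equation}\label{eq:D}
 D_p^+=\sup_{j\ge1}\ \sup_{n=n_0>n_1>\dots>n_j\ge0}\
 M_n\cdot\min\Bigl\{\log\frac1{M_n},\frac1{(1-p)^{j}}\Bigr\}\cdot\prod_{i=1}^j r(n_i,n_{i-1}]^{\omega_{j,i}} .
\end{equation}

\begin{theorem}\label{T:closed}
For every birth-death process and every $p\in(0,1)$,
\[
 \frac{1-p}{52}\,D_p\le C_p\le\frac{10^5}{p^2}\,D_p .
\]
In particular, the $p$-log-Sobolev inequality holds if and only if $D_p<\infty$.
\end{theorem}

The terms with $j=1$ give Miclo's condition for the Poincar\'e inequality.
As $j$ grows, the logarithmic factor known from the log-Sobolev inequality appears gradually.

Theorem~\ref{T:closed} follows from an estimate that covers all $p\in(0,2]$.
For $s>0$ define $w_n=w_n(s)$ and $h_n=h_n(s)$ by
\begin{equation}\label{eq:rec}
 w_0=s,\quad h_0=1,\qquad
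 w_n=\frac{(1+r_nw_{n-1})^{1-p}-1}{(1-p)\,r_n},\qquad
 h_n=h_{n-1}(1+r_nw_{n-1})^p .
\end{equation}
For $p=1$ we read $w_n=r_n^{-1}\log(1+r_nw_{n-1})$.
Let $\phi_k(y)=(y-1)\min\{\log y,\ell_k\}$ for $y\ge1$, and set
\[
 A_p^+=\sup_{n\ge1,\ s>0}\frac{\sum_{k=1}^n\mu_k\,\phi_k(h_k)}{p\,(h_nw_n-s)},
 \qquad
 B_p^+=\sup_{n\ge1,\ s>0}\frac{M_n\min\{\log h_n,\ell_n\}}{p\,w_n}.
\]

\begin{theorem}\label{T:uniform}
For every birth-death process and every $p\in(0,2]$,
\[
 \frac17A_p\le C_p\le624\,A_p
 \qquad\text{and}\qquad
 \frac17B_p\le C_p\le\frac{6240}{\min\{p,1\}}\,B_p .
\]
\end{theorem}

\begin{remark}
The quantity $A_p$ is modelled on Tomaselli's condition~\cite{Tom} and $B_p$ on Muckenhoupt's~\cite{Muck}.
That conditions of the first kind behave better at a limiting exponent is known for Hardy inequalities, see Persson and Stepanov~\cite{PS}.
For $p=2$, \eqref{eq:rec} is the series law $1/w_n=1/w_{n-1}+r_n$, and $h_n=(1+s\,r(0,n])^2$.
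Then $B_2^+$ is comparable to $\sup_nM_n\ell_n\,r(0,n]$, and we recover the log-Sobolev criterion of~\cite{Miclo}.
\end{remark}

These two theorems solve Problem~\ref{Pr}.
In the setting of~\cite{Pol} and for $p<1$, the answer reduces to one condition on the atoms of $\mu$.
The Poincar\'e inequality need not be assumed.

\begin{corollary}\label{C:unit}
Consider unit birth rates, let $p\in(0,1)$ and put $\rho_n=\mu_{n-1}/\mu_n$.
Then $C_p<\infty$ if and only if
\begin{equation}\label{eq:unit}
 \sup_{1\le j\le n}\ \min\Bigl\{\log\frac1{\mu_n},\frac1{(1-p)^j}\Bigr\}\prod_{i=1}^j\Bigl(\frac{\mu_n}{\mu_{n-i}}\Bigr)^{\omega_{j,i}}<\infty .
\end{equation}
If $1\le\rho_n\le(n+1)^K$ for some $K$ and all $n\ge1$, then~\eqref{eq:unit} is equivalent to
\begin{equation}\label{eq:poly}
 \inf_{n\ge2}\ \frac1{n\log n}\prod_{l=0}^{n-1}\rho_{n-l}^{(1-p)^l}>0 .
\end{equation}
\end{corollary}

Part~(i) of the next result extends Theorem~\ref{T:Pol1} to every set of exponents allowed by the monotonicity of $C_p$.
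The measures used there are regular enough to be within reach of Theorem~\ref{T:Pol2} as well.
Parts~(ii) and~(iii) show that neither half of that theorem is a characterization.

\begin{corollary}\label{C:examples}
Consider unit birth rates and let $P(\mu)=\{p\in(0,1]\colon C_p<\infty\}$.
\begin{enumerate}[label=(\roman*)]
\item The possible sets $P(\mu)$ are exactly $\emptyset$ and the intervals $(0,p_0)$ and $(0,p_0]$ with $p_0\in(0,1]$.
\item Let $\nu>0$, $\rho_n=n^\nu$ for even $n$ and $\rho_n=1$ for odd $n$.
Then $p\in P(\mu)$ if and only if $\nu(1-p)>p(2-p)$, although~\eqref{eq:Pol-suff} fails for every $p$.
\item Let $\rho_{k^2}=\exp(k!)$ for $k\ge1$ and $\rho_n=2$ for all other $n$.
Then $P(\mu)=\emptyset$.
However, the Poincar\'e inequality holds, and for each $p\in(0,1)$ no sequence satisfies~\eqref{eq:Pol-nec} and there is $K_p<\infty$ such that
\begin{equation}\label{eq:defective}
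 \Ent(f)\le K_p\bigl(\calE_p(f)+\EE f\bigr)\quad\text{for all positive integrable } f.
\end{equation}
\end{enumerate}
\end{corollary}

For $p=2$, Rothaus' lemma~\cite{Rot} shows that~\eqref{eq:defective} and the Poincar\'e inequality imply $C_2<\infty$.
By part~(iii), this implication is false for every $p<1$.

Finally, we ask how far a criterion of the type $B_p$ can be taken.
The definitions of $\calE_p$ and $C_p$ make sense on any connected graph with resistances on its edges.
Let $W_p$ be the least constant such that
\begin{equation}\label{eq:weak}
 (t-1)\,\mu(f\ge t)\log\min\Bigl\{t,\frac1{\mu(f\ge t)}\Bigr\}\le W_p\,\calE_p(f)
\end{equation}
for all $t>1$ and all $f>0$ with $\mu(f\le1)\ge1/2$.
This condition compares the measure of a set with its capacity.
For the log-Sobolev inequality, conditions of this kind are also sufficient beyond dimension one, cf.~\cite{BR03}.

\begin{proposition}\label{P:sharp}
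\begin{enumerate}[label=(\roman*)]
\item For each $p\in(0,1/2]$ there is a birth-death process with $C_p\ge B_p/(24p)$ and $B_p<\infty$.
\item Let $p\in(0,1)$. Every birth-death process satisfies $C_p\le12480\,W_p/p$, but $C_p/W_p$ is unbounded over finite trees.
\end{enumerate}
\end{proposition}

\section{Auxiliary results}
Throughout this section $p\in(0,2]$ is fixed and $0$ is a median of $\mu$.

\subsection{A comparable energy}
For $x\ge1$ let $F(x)=\int_1^x(x-u)u^{1/p-2}\,du$.
Let $\calF(f)$ be the sum over all edges of $r_k^{-1}bF(a/b)$, where $a\ge b$ are the values of $f$ at $k-1$ and $k$, arranged in order.

\begin{lemma}\label{L:F}
We have $F\le H_p\le2F$ and $H_p(x)\ge4(\sqrt x-1)^2$ on $[1,\infty)$. In particular $\calF\le\calE_p\le2\calF$.
The function $\chi(y)=\sqrt{F(y^2)}$ is convex on $[1,\infty)$, and for $x>1$, $\xi\ge1$,
\begin{equation}\label{eq:tangent}
 \sqrt{F(x)F(\xi)}\ge\sqrt{x\xi}\,F'(x)-\bigl(xF'(x)-F(x)\bigr).
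\end{equation}
\end{lemma}
\begin{proof}
The functions $F$, $H_p$ and $4(\sqrt x-1)^2$ vanish at $1$ together with their first derivatives.
Moreover, $H_p''(x)=x^{1/p-2}+x^{-1/p-1}$.
For $x\ge1$ this lies between $F''(x)$ and $2F''(x)$ because $p\le2$, and it is at least $2x^{-3/2}$ by the AM-GM inequality.
This proves the first claims.

For $x=y^2>1$, the sign of $\chi''(y)$ is that of $\Delta=F\cdot(F'+2xF'')-x(F')^2$.
Since $\Delta(1)=0$ and
\[
 \Delta'=F\cdot(3F''+2xF''')=(2/p-1)FF''\ge0,
\]
$\chi$ is convex.
Multiply the inequality $\chi(\sqrt\xi)\ge\chi(\sqrt x)+\chi'(\sqrt x)(\sqrt\xi-\sqrt x)$ by $\chi(\sqrt x)$.
As $(\chi\chi')(\sqrt x)=\sqrt xF'(x)$, we obtain~\eqref{eq:tangent}.
\end{proof}

\subsection{Reduction to monotone functions}
Call $g$ \emph{admissible} if $g(0)=1$ and $g$ does not decrease as one moves away from $0$ in either direction.
For such $g$ let
\[
 \calN(g)=\sum_{k\ne0}\mu_k\phi_k(g(k)).
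\]
With $\Psi(y)=y\log y-y+1\ge0$, we use the standard formula
\begin{equation}\label{eq:var}
 \Ent(f)=\inf_{a>0}\EE\, a\Psi(f/a),
\end{equation}
in which the infimum is attained at $a=\EE f$.
The next lemma plays the role of the reductions in~\cite{BR08,Pol}.

\begin{lemma}\label{L:reduction}
For every positive integrable $f$ with $f(0)=1$ there is an admissible $g$ such that $\calF(g)\le\calF(f)$ and $\Ent(f)\le13\,\calN(g)$.
\end{lemma}
\begin{proof}
Let $g$ be the admissible function such that, on every edge, the increments of $\sqrt g$ and $\sqrt f$ have the same absolute value.
Then $|\sqrt f-1|\le\sqrt g-1$, and so $f\le g$.
An edge with absolute increment $d$ and smaller value $b$ contributes $r_k^{-1}[\sqrt b\,\chi(1+d/\sqrt b)]^2$ to $\calF$.
This is non-increasing in $b$, since $\chi$ is convex and $\chi(1)=0$.
Hence $\calF(g)\le\calF(f)$.

We may assume that $\calN(g)<\infty$.
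For $y\ge1$ we have $(\sqrt y-1)^2=(y-1)\tanh(\frac14\log y)\le\phi_k(y)/\log2$.
Therefore $\|\sqrt g-1\|_2^2\le\calN(g)/\log2$, and $a=\EE g$ is finite.
Since $a\ge1$ and $a\ge g(k)e^{-\ell_k}$, we have $\log(g(k)/a)\le\min\{\log g(k),\ell_k\}$ for $k\neq 0$.
By Jensen's inequality $\EE\log(g/a)\le0$, so
\[
 \Ent(g)=\EE(g-1)\log(g/a)+\EE\log(g/a)\le\calN(g).
\]
Where $f\ge a$ we have $\Psi(f/a)\le\Psi(g/a)$.
Elsewhere we use $\Psi(y)\le2(1-\sqrt y)^2$ for $y\le1$, which follows by comparing second derivatives.
Thus~\eqref{eq:var} gives $\Ent(f)\le\Ent(g)+2\|\sqrt a-\sqrt f\|_2^2$.
Finally,
\[
 \|\sqrt a-\sqrt f\|_2\le(\|\sqrt g\|_2-1)+\|\sqrt f-1\|_2\le2\|\sqrt g-1\|_2,
\]
and $1+8/\log2\le13$.
\end{proof}

\begin{lemma}\label{L:ent-lower}
If $g$ is admissible, bounded and equal to $1$ on $\{k\le0\}$, then $\calN(g)\le14\Ent(g)$.
\end{lemma}
\begin{proof}
Let $a=\EE g\ge1$. Since $\mu(g=1)\ge1/2$, formula~\eqref{eq:var} yields
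\begin{equation}\label{eq:mean}
 a-1-\log a=a\Psi(1/a)\le2\Ent(g).
\end{equation}
Suppose that $a\le3$. Then
\[
 \Psi(a)=\int_1^a\frac{a-u}{u}\,du\le a\int_1^a\frac{a-u}{u^2}\,du=a(a-1-\log a)\le6\Ent(g).
\]
Concavity of the logarithm gives $(y-1)\log y\le2\Psi(y)$ for $y\ge1$.
Hence $\calN(g)\le2\EE\Psi(g)=2\Ent(g)+2\Psi(a)\le14\Ent(g)$.

Suppose now that $a>3$. Then $a-1-\log a\ge0.3a$, so $a\le7\Ent(g)$ by~\eqref{eq:mean}.
Let $V(k)=\ell_k$ for $k\ge1$ and $V(k)=0$ otherwise.
We have $\EE e^{V/2}\le1-M_1+\int_0^{M_1}u^{-1/2}\,du\le2$.
The entropy inequality $\frac12\EE gV\le\Ent(g)+a\log\EE e^{V/2}$ now gives
$\calN(g)\le\EE gV\le2\Ent(g)+2a\log2\le14\Ent(g)$.
\end{proof}

\subsection{The test functions}
For $k\ge1$ write
\[
 T_r(w)=\int_0^w(1+ru)^{-p}\,du,\qquad z_k=r_kw_{k-1},\qquad x_k=(1+z_k)^p,\qquad v_k=\frac{z_k}{1+z_k}.
\]
Then~\eqref{eq:rec} reads $w_k=T_{r_k}(w_{k-1})$ and $h_k=h_{k-1}x_k$.
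In particular $w_k\le w_{k-1}\le s$, and $w_k'(s)=1/h_k(s)$ by the chain rule.
Hence $z_k$ and $v_k$ increase with $s$, and $h_k$ is an increasing bijection from $(0,\infty)$ onto $(1,\infty)$.
Direct integration gives
\begin{equation}\label{eq:EL}
 F'(x_k)=p\,r_kw_k,\qquad x_kF'(x_k)-F(x_k)=p\,(x_k^{1/p}-1)=p\,r_kw_{k-1}.
\end{equation}
These identities say that $(h_k)$ solves the Euler--Lagrange equation of $\calF$, which is the reason for~\eqref{eq:rec}.
They also give the energy of $(h_k)$ on one edge and on the first $n$ edges:
\begin{equation}\label{eq:energy}
 \varepsilon_k:=\frac{h_{k-1}F(x_k)}{r_k}=p\,(h_kw_k-h_{k-1}w_{k-1}),\qquad
 U_n:=\sum_{k=1}^n\varepsilon_k=p\,(h_nw_n-s).
\end{equation}

\begin{lemma}\label{L:growth}
For every $k\ge1$:
\begin{enumerate}[label=(\roman*)]
\item $\varepsilon_k\ge\frac12p^2v_kh_kw_k$;
\item $\varepsilon_k(s)/s$ is non-decreasing in $s$;
\item $\phi_k(h_k(s))/s^3$ is non-increasing in $s$.
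\end{enumerate}
\end{lemma}
\begin{proof}
Put
\[
 \gamma_k=\frac{h_kw_k}{h_{k-1}w_{k-1}}=\int_0^1\Bigl(\frac{1+z_k}{1+z_ku}\Bigr)^pdu=\int_0^1(1-v_ku)^{-p}\,du=\sum_{i\ge0}c_iv_k^i .
\]
Here $c_0=1$ and $c_{i+1}/c_i=(p+i)/(i+2)\ge p/2$.
Thus $\gamma_k\ge(1-pv_k/2)^{-1}$, that is,
\begin{equation}\label{eq:gamma}
 pv_k\le2(1-1/\gamma_k).
\end{equation}
Since $\varepsilon_k=ph_kw_k(1-1/\gamma_k)$, this proves~(i).
Also $\varepsilon_k/s=p(\gamma_k-1)\prod_{i<k}\gamma_i$, and each $\gamma_i>1$ increases with $s$. This proves~(ii).

Let $\beta_i=sw_i'/w_i=s/(h_iw_i)$.
Then $\beta_0=1$, $\beta_i=\beta_{i-1}/\gamma_i\le1$ and $\beta_k\ge1/h_k$.
Differentiating $\log h_k=p\sum_{i\le k}\log(1+z_i)$, we get
\[
 \frac{sh_k'}{h_k}=\sum_{i=1}^kpv_i\beta_{i-1}.
\]
As $v_i\le\log(1+z_i)$, this sum is at most $\log h_k$.
By~\eqref{eq:gamma}, it is also at most $2\sum_{i\le k}(\beta_{i-1}-\beta_i)\le2(1-1/h_k)$.
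The two bounds show that $(\log h_k)/s$ and $(h_k-1)/s^2$ are non-increasing.
So is $\ell_k/s$, and~(iii) follows.
\end{proof}

\subsection{A Hardy-type inequality}
The next proposition is the main step of the proof.
For $p=2$ it amounts to the classical $L_2$ bound for the maximal function, and the argument imitates the usual proof of that bound.

\begin{proposition}\label{P:Hardy}
Let $g$ be admissible and put $e_k=r_k^{-1}g(k-1)F(g(k)/g(k-1))$ for $k\ge1$.
There is a measurable function $Q\colon(0,\infty)\to[0,\infty]$ such that
\[
 \int_0^\infty Q(s)\,\frac{ds}s\le4\sum_{k\ge1}e_k,
 \qquad\text{and}\qquad U_n(s)\le Q(s)\quad\text{whenever } h_n(s)\le g(n).
\]
\end{proposition}
\begin{proof}
Set $Q=\sum_{k\ge1}(2\sqrt{\varepsilon_ke_k}-\varepsilon_k)_+$.
By Lemma~\ref{L:growth}(ii), $\varepsilon_k'/\varepsilon_k\ge1/s$.
The substitution $u=\varepsilon_k(s)$ therefore gives
\[
 \int_0^\infty\bigl(2\sqrt{\varepsilon_k(s)e_k}-\varepsilon_k(s)\bigr)_+\frac{ds}s
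 \le\int_0^{4e_k}\bigl(2\sqrt{ue_k}-u\bigr)\frac{du}u=4e_k,
\]
which proves the first claim.

Apply~\eqref{eq:tangent} with $x=x_k$ and $\xi=g(k)/g(k-1)$, and multiply by $r_k^{-1}\sqrt{h_{k-1}g(k-1)}$.
By~\eqref{eq:EL},
\[
 \sqrt{\varepsilon_ke_k}\ge p\Bigl(w_k\sqrt{h_kg(k)}-w_{k-1}\sqrt{h_{k-1}g(k-1)}\Bigr).
\]
The right-hand side telescopes. If $h_n\le g(n)$, we obtain
\[
 \sum_{k=1}^n\sqrt{\varepsilon_ke_k}\ge p\bigl(w_n\sqrt{h_ng(n)}-s\bigr)\ge U_n .
\]
Hence $U_n=2U_n-U_n\le\sum_{k\le n}(2\sqrt{\varepsilon_ke_k}-\varepsilon_k)\le Q$.
\end{proof}

\subsection{Estimates for the recursion}

\begin{lemma}\label{L:rec}
Let $p\in(0,1)$ and $\theta=1-p$. For $0\le a<b$ and $n\ge1$,
\begin{gather}
 w_a\prod_{a<k\le b}(1+r_kw_a)^{-p}\le w_b\le\theta^{-1}\,r(a,b]^{-p}\,w_a^{\theta},\label{eq:block}\\
 \tfrac12\log h_n\le\log(s/w_n)\le\log h_n.\label{eq:hw}
\end{gather}
\end{lemma}
\begin{proof}
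We have $w_k/w_{k-1}=\int_0^1(1+z_ku)^{-p}\,du$. By monotonicity of the integrand and Jensen's inequality,
\[
 (1+z_k)^{-p}\le\frac{w_k}{w_{k-1}}\le\Bigl(\int_0^1(1+z_ku)^{-2}\,du\Bigr)^{p/2}=(1+z_k)^{-p/2}.
\]
Taking products gives~\eqref{eq:hw}. It also gives the lower bound in~\eqref{eq:block}, because $z_k\le r_kw_a$ for $k>a$.

Next, $(1+rw)T_r(w)\ge w$, so
\[
 (T_{\tilde r}\circ T_r)'(w)=\bigl[(1+rw)(1+\tilde rT_r(w))\bigr]^{-p}\le(1+(r+\tilde r)w)^{-p}.
\]
Thus $T_{\tilde r}\circ T_r\le T_{r+\tilde r}$.
By induction, with $R=r(a,b]$,
\[
 w_b\le T_R(w_a)=\frac{(1+Rw_a)^\theta-1}{\theta R}\le\frac{(Rw_a)^\theta}{\theta R}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{T:uniform}}
\subsection{Sufficient condition}
Let $g$ be admissible and let $Q$ be given by Proposition~\ref{P:Hardy}.
If $k\ge1$ and $g(k)>1$, then $g(k)=h_k(\sigma)$ for a unique $\sigma>0$.
By Lemma~\ref{L:growth}(iii), $\phi_k(h_k(s))\ge(s/\sigma)^3\phi_k(g(k))$ for $s\le\sigma$. Therefore
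\[
 \phi_k(g(k))\le3\int_0^\infty\phi_k(h_k(s))\,{\bf 1}_{\{h_k(s)\le g(k)\}}\frac{ds}s ,
\]
and this is trivially true if $g(k)=1$.
Fix $N\in\Omega$, $N\ge1$, and $s>0$. If $n$ is the largest $k\in\{1,\ldots,N\}$ with $h_k(s)\le g(k)$, then
\[
 \sum_{k=1}^N\mu_k\phi_k(h_k(s))\,{\bf 1}_{\{h_k(s)\le g(k)\}}\le A_pU_n(s)\le A_pQ(s).
\]
If there is no such $k$, the sum vanishes.
Integrating in $s$ and taking the supremum over $N$, we get $\sum_{k\ge1}\mu_k\phi_k(g(k))\le12A_p\sum_{k\ge1}e_k$.
Together with the same bound for the reflected process, this yields $\calN(g)\le12A_p\calF(g)$.

By homogeneity it suffices to prove~\eqref{eq:pLS} when $f(0)=1$.
Lemmas~\ref{L:reduction} and~\ref{L:F} then give $\Ent(f)\le156A_p\calE_p(f)$. Thus $C_p\le624A_p$.

It remains to show that $A_p\le10B_p/\min\{p,1\}$.
Since $(y-1)/y\le\log y$, we have $\phi_k'(y)\le2\min\{\log y,\ell_k\}$ for almost every $y\ge1$.
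Also
\[
 \sum_{k\ge i}\mu_k\ell_k\le\int_0^{M_i}\log(1/u)\,du=M_i(\ell_i+1)\le\tfrac52M_i\ell_i
\]
for $i\ge1$. Writing $\phi_k(h_k)=\sum_{i=1}^k(\phi_k(h_i)-\phi_k(h_{i-1}))$, we obtain
\[
 \sum_{k=1}^n\mu_k\phi_k(h_k)
 \le2\sum_{i=1}^n(h_i-h_{i-1})\sum_{k\ge i}\mu_k\min\{\log h_i,\ell_k\}
 \le5pB_p\sum_{i=1}^n(h_i-h_{i-1})w_i .
\]
By Lemma~\ref{L:growth}(i),
\[
 (h_i-h_{i-1})w_i=\bigl(1-(1-v_i)^p\bigr)h_iw_i\le\max\{p,1\}\,v_ih_iw_i\le\frac{2\max\{p,1\}}{p^2}\,\varepsilon_i .
\]
Hence $\sum_{k=1}^n\mu_k\phi_k(h_k)\le10B_pU_n/\min\{p,1\}$, as required.

\subsection{Necessary condition}
Fix $n\ge1$ and $s>0$, and let
\begin{equation}\label{eq:test}
 g(k)=1\ \text{ for } k\le0,\qquad g(k)=h_{\min\{k,n\}}(s)\ \text{ for } k\ge1 .
\end{equation}
Then $\calE_p(g)\le2\calF(g)=2U_n$, so Lemma~\ref{L:ent-lower} gives $\calN(g)\le7C_pU_n$.
Since $\calN(g)\ge\sum_{k=1}^n\mu_k\phi_k(h_k)$, we get $A_p^+\le7C_p$.
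Moreover, $\calN(g)\ge M_n\phi_n(h_n)$, and $U_n\le pw_n(h_n-1)$ because $w_n\le s$.
Hence $B_p^+\le7C_p$. The reflected process is treated in the same way. \qed

\section{Proof of Theorem~\ref{T:closed}}
From now on $p\in(0,1)$ and $\theta=1-p$, unless stated otherwise.
Since $7e^2\le52$ and $6240\cdot2e^2\le10^5$, by Theorem~\ref{T:uniform} it suffices to prove that
\[
 e^{-2}\theta D_p^+\le B_p^+\le 2e^2p^{-1}D_p^+ .
\]
Given $n=n_0>\dots>n_j\ge0$, we write $\delta=\theta^j$ and $G=\prod_{i=1}^jr(n_i,n_{i-1}]^{\omega_{j,i}}$.

\subsection{Lower bound}
Fix such a sequence and put $G_1=\theta^{1/p}G$.
By~\eqref{eq:block}, $w_{n_{i-1}}^{-1}\ge(\theta^{1/p}r(n_i,n_{i-1}])^p\,w_{n_i}^{-\theta}$.
Iterating this and using $w_{n_j}\le s$, we get $1/w_n\ge G_1^{1-\delta}s^{-\delta}$.
Choose $s=e^{1/\delta}/G_1$.
Then $1/w_n\ge G_1/e$, and by~\eqref{eq:hw},
\[
 \log h_n\ge\log(s/w_n)\ge(1-\delta)/\delta\ge p/\delta .
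\]
Therefore $B_p^+\ge e^{-1}M_n\min\{1/\delta,\ell_n\}G_1$.
The bound follows, since $\theta^{1/p}=\theta(1+p/\theta)^{-\theta/p}\ge\theta/e$.

\subsection{Upper bound}
Fix $n\ge1$ and $s>0$, and denote by $I$ the corresponding term in the definition of $B_p^+$.
Set $m_0=0$. Let $m_i$ be the smallest $b\in(m_{i-1},n]$ with $r(m_{i-1},b]\,w_{m_{i-1}}\ge1$, for as long as such $b$ exists.
Let $m_j$ be the last point so defined.
Then $r(m_j,n]\,w_{m_j}<1$, so~\eqref{eq:block} gives $w_n\ge e^{-p}w_{m_j}$.

If $j=0$, then $w_n\ge s/e$ and $\log h_n\le ps\,r(0,n]$.
Hence $I\le eM_n\,r(0,n]\le eD_p^+/\log2$, which is enough.

Let $j\ge1$. For $a=m_{i-1}$ and $b=m_i$ we have $r(a,b-1]w_a<1\le r(a,b]w_a$. By~\eqref{eq:block},
\[
 w_b\ge w_ae^{-p}(1+r_bw_a)^{-p}\ge w_a^\theta\,\bigl(2e\,r(a,b]\bigr)^{-p}.
\]
Put $n_0=n$ and $n_i=m_{j-i}$ for $1\le i\le j$.
Using $w_n\ge e^{-p}w_{m_j}$ in the case $i=1$, we get $w_{n_{i-1}}^{-1}\le(2e^2r(n_i,n_{i-1}])^p\,w_{n_i}^{-\theta}$ for all $i$.
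As $w_{n_j}=s$, iteration yields $1/w_n\le G_2^{1-\delta}s^{-\delta}$, where $G_2=2e^2G$.
Let $u=\log(sG_2)$.
Then $1/w_n\le G_2e^{-\delta u}$, and by~\eqref{eq:hw}, $0<\log h_n\le2(1-\delta)u$.
Thus $u>0$, and since $2ue^{-\delta u}\le1/\delta$,
\[
 I\le p^{-1}M_nG_2\,e^{-\delta u}\min\{2u,\ell_n\}\le p^{-1}M_nG_2\min\{1/\delta,\ell_n\}\le2e^2p^{-1}D_p^+ .
\]
This completes the proof. \qed

\section{Proofs of the corollaries}
In this section the birth rates are equal to one and $a_n=\log(1/\mu_n)$.
Note that $a_n\to\infty$ and $\inf_na_n>0$.
The letters $c,K$ denote positive constants that depend only on $p$ and $\mu$ and may change from line to line.

\subsection{Proof of Corollary~\ref{C:unit}}
The measure $\tilde\mu=(\delta_0+\mu)/2$ has median $0$ and satisfies $\mu/2\le\tilde\mu\le\mu/\mu_0$.
By~\eqref{eq:var}, the entropies with respect to $\mu$ and $\tilde\mu$ are comparable (this is the Holley--Stroock argument~\cite{HS}).
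We apply Theorem~\ref{T:closed} to $\tilde\mu$, keeping $r_k=1/\mu_{k-1}$.
It shows that $C_p<\infty$ if and only if
\begin{equation}\label{eq:unit-D}
 \sup_{j\ge1}\ \sup_{n=n_0>\dots>n_j\ge0}M_n\min\{\log(2/M_n),\theta^{-j}\}\prod_{i=1}^jr(n_i,n_{i-1}]^{\omega_{j,i}}<\infty .
\end{equation}
We have $\mu_n\le M_n$ and $\mu_na_n\le M_n\log(e/M_n)\le2M_n\log(2/M_n)$.
So the choice $n_i=n-i$ shows that~\eqref{eq:unit-D} implies~\eqref{eq:unit}.

Conversely, assume~\eqref{eq:unit}, which can be written as
\begin{equation}\label{eq:S}
 S_{n,j}:=\sum_{i=1}^j\omega_{j,i}(a_n-a_{n-i})\ge\log\min\{a_n,\theta^{-j}\}-K,\qquad1\le j\le n .
\end{equation}
The case $j=1$ gives $a_n\ge a_{n-1}-K_1$ for some $K_1\ge0$.
We can also fix $j$ and $k_0$ such that $S_{m,j}\ge1$ for all $m\ge k_0+j$.
For $k\ge k_0$ and $n\ge k+j$,
\[
 n-k-j\le\sum_{m=k+j}^nS_{m,j}
 =\sum_{i=1}^j\omega_{j,i}\sum_{l=0}^{i-1}(a_{n-l}-a_{k+j-1-l})
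 \le\Bigl(\sum_{i=1}^ji\,\omega_{j,i}\Bigr)(a_n-a_k+jK_1).
\]
Using $a_n\ge a_{n-1}-K_1$ once more to cover a bounded number of steps, we conclude that
\begin{equation}\label{eq:decay}
 a_n-a_k\ge c(n-k)-K\qquad\text{for all }0\le k\le n .
\end{equation}
It follows that $M_n\le K\mu_n$.
Since $n_{i-1}\le n-i+1$, it also follows that $r(n_i,n_{i-1}]\le\sum_{k\le n-i}1/\mu_k\le K/\mu_{n-i}$.
Together with $\log(2/M_n)\le Ka_n$, these bounds and~\eqref{eq:unit} give~\eqref{eq:unit-D}.

For the second part let $d_n=\log\rho_n\in[0,K\log(n+1)]$, so that $a_n\le Kn\log(n+1)$ for $n\ge1$.
Put $S_n=\sum_{l=0}^{n-1}\theta^ld_{n-l}$.
Condition~\eqref{eq:poly} says that $S_n\ge\log(n\log n)-K$.
We have
\[
 S_{n,j}=\sum_{l=0}^{j-1}\frac{\theta^l-\theta^j}{1-\theta^j}\,d_{n-l}.
\]
The $l$-th coefficient lies in $[0,\theta^l]$, and the coefficients add up to $1/p-j\theta^j/(1-\theta^j)$.
Hence $S_{n,j}\ge0$ and, for some $K_2$,
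\begin{equation}\label{eq:deficit}
 0\le S_n-S_{n,j}\le K_2\,\theta^{j/2}\log(n+1).
\end{equation}
Suppose that~\eqref{eq:S} holds. Taking $j=n$ gives $S_n\ge\log a_n-K$, and so $S_n\ge\log n-K$ by~\eqref{eq:decay}.
Then $a_n\ge p\sum_{m\le n}S_m\ge cn\log n$, and $S_n\ge\log a_n-K$ yields~\eqref{eq:poly}.

Suppose that~\eqref{eq:poly} holds. We check~\eqref{eq:S} for $n\ge2$ in three cases.
If $\theta^{j/2}\log(n+1)\le1$, then $S_{n,j}\ge S_n-K_2\ge\log a_n-K$.
If $K_2\theta^{j/2}\ge1/2$, then $\theta^{-j}\le4K_2^2$, while $S_{n,j}\ge0$.
In the remaining case $\theta^{-j}\le\log^2(n+1)$, while $S_{n,j}\ge\frac12\log n-K$ by~\eqref{eq:deficit}. \qed

\subsection{Proof of Corollary~\ref{C:examples}}
(i) No other sets can occur, since $C_p$ is non-decreasing. The empty set is provided by~(iii).
Let $\rho_n=(n+2)^\nu\log^\kappa(n+2)$, where $(\nu,\kappa)$ is $(p_0,0)$ or $(p_0,p_0)$ with $p_0<1$, or $(1,-1)$, or $(1,0)$.
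The differences $d_n-d_{n-1}$ are bounded, so $S_n=p^{-1}\log\rho_n+O(1)$.
By~\eqref{eq:poly}, an exponent $p<1$ belongs to $P(\mu)$ if and only if $p<\nu$ or $p=\nu\le\kappa$.
The first two choices thus give $(0,p_0)$ and $(0,p_0]$, and the last two give $P(\mu)\supset(0,1)$.

For the last two choices the Poincar\'e inequality holds, $M_{n-1}/M_n\sim\rho_n$ and $\log(2/M_n)\sim n\log n$.
If $\kappa=-1$, then $H_1(M_{n-1}/M_n)\sim n$, so~\eqref{eq:Pol-nec} holds with $p=1$ and $\tau_l=l$.
If $\kappa=0$, then $H_1(M_{n-1}/M_n)\sim n\log n$, so~\eqref{eq:Pol-suff} holds with $p=1$.
By Theorem~\ref{T:Pol2} we obtain $(0,1)$ and $(0,1]$, respectively.

\smallskip
(ii) Here $S_n=\frac{\nu\theta}{1-\theta^2}\log n+O(1)$ for odd $n$, and $S_n=\frac{\nu}{1-\theta^2}\log n+O(1)$ for even $n$.
Thus~\eqref{eq:poly} is equivalent to $\nu\theta>1-\theta^2=p(2-p)$.
This fails for $p$ close to $1$, whence also $1\notin P(\mu)$.
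For odd $n$ we have $M_{n-1}/M_n\le2$, so~\eqref{eq:Pol-suff} fails.

\smallskip
(iii) As $\rho_n\ge2$, we have $M_n\le2\mu_n$ and $r(0,n]\le2/\mu_{n-1}$, so the Poincar\'e inequality holds.
For $n=k^2-1$ and $j=k\ge2$ we have $S_{n,j}\le p^{-1}\log2$.
Hence~\eqref{eq:S} fails for every $p<1$, and $P(\mu)=\emptyset$.

Fix $p<1$. Note that $a_n\le Kk!$ for $n<(k+1)^2$, and that
\begin{equation}\label{eq:Hp-power}
 cx^{1/p}\le H_p(x)\le Kx^{1/p}\qquad\text{for }x\ge2,
\end{equation}
with constants depending on $p$ only.
For any increasing sequence $(\tau_l)$, infinitely many intervals $(\tau_{l-1},\tau_l]$ contain a square.
If $k^2$ is the largest square in such an interval, then $X=M_{\tau_{l-1}}/M_{\tau_l}\ge\exp(k!)/2$.
For $k\ge2$, the $l$-th term in~\eqref{eq:Pol-nec} is at most $Kk!\,X^{1-1/p}$.
This tends to $0$ as $k\to\infty$, so~\eqref{eq:Pol-nec} fails.

To prove~\eqref{eq:defective}, normalize $f$ by $\calE_p(f)+\EE f=1$ and put $u_n=\mu_nf(n)\le1$.
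By~\eqref{eq:Hp-power} there is $K_3\ge1$ with $x^{1/p}\le K_3(H_p(x)+1)$ for all $x>0$.
Take $x=f(n)/f(n-1)=\rho_nu_n/u_{n-1}$ and multiply by $u_{n-1}$.
We get $u_{n-1}x^{1/p}\le K_3$, that is, $u_n\le K_3^pu_{n-1}^\theta/\rho_n$.
By induction, $u_n\le K_3\exp(-k!\,\theta^{2k})$ for $k^2\le n<(k+1)^2$.
Since $f(n)/\EE f\le1/\mu_n$,
\[
 \Ent(f)\le\sum_{n\ge0}u_na_n\le a_0+K\sum_{k\ge1}(2k+1)\,k!\,\exp(-k!\,\theta^{2k})<\infty .
\]
The bound does not depend on $f$, which proves~\eqref{eq:defective}. \qed

\section{Proof of Proposition~\ref{P:sharp}}
\subsection{The factor $1/p$}
Let $\Omega=\{0,\ldots,N\}$, $M_k=2^{-k}$ and $r_k=2^k$.
The term of $B_p$ with parameters $n,s$ equals $I=\min\{\log h_n,\ell_n\}/(p\,r_nw_n)$.
We have $r_kw_k\ge z_k(1+z_k)^{-p}$, where the right-hand side increases with $z_k$, and $z_{k+1}=2r_kw_k$.
Let $z_*=2^{1/p-1}-1\ge2^{1/p}/4$, so that $(1+z_*)^p=2^{1-p}$. Then
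\[
 r_kw_k\ge2^{p-1}\min\{z_k,z_*\},\qquad z_{k+1}\ge2^p\min\{z_k,z_*\}.
\]
If $z_n\ge z_*$, then $I\le2N/(pz_*)$.
If $z_n<z_*$, then $z_k\le2^{-p(n-k)}z_n$ for $k\le n$.
In this case $\log h_n\le p\sum_{k\le n}z_k\le pz_n/(1-2^{-p})$, and $I\le2/(1-2^{-p})$.
Thus $B_p\le8N2^{-1/p}/p$ for large $N$.

For $f(k)=2^k$ we have $\Ent(f)\sim\frac14N^2\log2$ as $N\to\infty$, so $\Ent(f)\ge N^2/6$ for large $N$.
Also $\calE_p(f)=NH_p(2)/2\le NF(2)\le2Np^22^{1/p}$.
Hence $C_p\ge N2^{-1/p}/(3p^2)\ge B_p/(24p)$, which proves~(i).

\subsection{Paths and trees}
For a birth-death process, apply~\eqref{eq:weak} to the function~\eqref{eq:test} with $t=h_n$.
We get $M_n\phi_n(h_n)\le2W_pU_n\le2W_p\,pw_n(h_n-1)$.
Thus $B_p\le2W_p$, and the first claim of~(ii) follows from Theorem~\ref{T:uniform}.

We turn to trees. Below $c$ and $K$ depend on $p$ only.
Fix $N\ge1$, then a small $\eta>0$, and then a large integer $m$.
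Take a path $o_0,o_1,\ldots,o_m$ whose edges have resistance $1/m$.
For $N<i\le2N$ attach a leaf $y_i$ to $o_m$ by an edge of resistance $2^{i/p}$.
Give mass $\eta2^{-i}$ to $y_i$, mass $\eta4^{-N}/m$ to each of $o_1,\ldots,o_m$, and the remaining mass to $o_0$.

We first bound $W_p$. Let $f$ and $t$ be as in~\eqref{eq:weak}, with $E=\{f\ge t\}\ne\emptyset$. Then $f(o_0)\le1$.
Let $i$ be the least index with $y_i\in E$, or $i=2N$ if there is none.
Then $\mu(E)\le2\eta2^{-i}\le\eta$.
By Lemma~\ref{L:F} and the Cauchy--Schwarz inequality, a vertex $y$ joined to $o_0$ by a path of total resistance $R$ satisfies
\begin{equation}\label{eq:res}
 4\bigl(\sqrt{f(y)}-\sqrt{f(o_0)}\bigr)^2\le R\,\calE_p(f).
\end{equation}
Suppose that $t\le4^{N+1}$. The left-hand side of~\eqref{eq:weak} is at most $\eta(t-1)^2$.
By~\eqref{eq:res} with $R\le1+4^{N/p}$, this is at most $K_{N,p}\,\eta\,\calE_p(f)$, where $K_{N,p}$ depends only on $N$ and $p$.

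Suppose that $t>4^{N+1}$, so that $t2^{-i}\ge4$.
The left-hand side of~\eqref{eq:weak} is then at most $2\eta\,t2^{-i}\log(4^N/\eta)$.
If $f(o_k)\ge t2^{-i}$ for some $k$, then $\calE_p(f)\ge t2^{-i}$ by~\eqref{eq:res}.
Otherwise $y_i\in E$ and $f(o_m)<t2^{-i}$.
By~\eqref{eq:Hp-power}, the edge $\{o_m,y_i\}$ then contributes at least
\[
 c\,2^{-i/p}f(y_i)^{1/p}f(o_m)^{1-1/p}\ge c\,t2^{-i}
\]
to $\calE_p(f)$.
We conclude that $W_p\le K\eta\log(1/\eta)$ for every $m$, once $\eta$ is small enough in terms of $N$ and $p$.

To bound $C_p$ from below, put $T=\eta^{-1/2}$.
Let $\sqrt f$ be affine along the path, with $f(o_0)=1$ and $f(o_m)=T$, and let $f(y_i)=TN^{-p}2^i\ge2T$.
Since $H_p(x)\sim4(\sqrt x-1)^2$ as $x\to1$, the energy of the path tends to $4(\sqrt T-1)^2$ as $m\to\infty$.
By~\eqref{eq:Hp-power}, each of the $N$ other edges contributes at most $KT/N$.
Thus $\calE_p(f)\le KT$ for large $m$.
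For small $\eta$ we have $\EE f\le1+\eta T(1+N^{1-p})\le2$.
Keeping only the leaves $y_i$ in~\eqref{eq:var}, with $a=\EE f$, we get
\[
 \Ent(f)\ge\sum_{i=N+1}^{2N}\eta2^{-i}f(y_i)\Bigl(\log\frac{f(y_i)}2-1\Bigr)\ge\eta TN^{1-p}(\log T-1).
\]
Hence $C_p\ge cN^{1-p}\eta\log(1/\eta)$, and so $C_p/W_p\ge cN^{1-p}$. As $N$ is arbitrary, (ii) follows. \qed

\end{document}
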